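\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{hA}{Stability and reduction of lattices}
\newtheorem*{hB}{Parametrizations of maximal components}
\newtheorem*{hC}{KLR polytopes and generalized preprojective algebras}
\newtheorem*{org}{Organization}
\newtheorem*{conv}{Conventions and notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
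\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mult}{mult}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oH}{\overline{H}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\eps}{\varepsilon}

\title[KLR polytopes and generalized preprojective algebras]
{Harder--Narasimhan filtrations, KLR polytopes and generalized preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Murakami realized the Mirkovi\'c--Vilonen polytopes of finite type by generic
modules over the generalized preprojective algebras of Gei\ss--Leclerc--Schr\"oer.
We remove the finite type hypothesis. For every symmetrizable generalized Cartan
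matrix, every symmetrizer and every algebraically closed field, we show that the
Harder--Narasimhan factors of a generic module of a maximal component are again
generic modules of maximal components, whatever the stability condition. The
Harder--Narasimhan polytope of the module, with its edges labelled by these
components, is the decorated KLR polytope of Tingley--Webster. The main step is a
semistable reduction argument for graded framed modules over a discrete valuation
ring.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Mirkovi\'c--Vilonen (MV) polytopes model the crystal $B=B(-\infty)$ of a
semisimple Lie algebra \cite{Kam}. In simply laced type, Baumann--Kamnitzer
\cite{BK} obtained them from generic modules over preprojective algebras.
Baumann--Kamnitzer--Tingley \cite{BKT} extended this to symmetric affine type,
where the polytopes need decorations. Tingley--Webster \cite{TW} attached a
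decorated polytope to every simple module over a Khovanov--Lauda--Rouquier (KLR)
algebra. These \emph{KLR polytopes} exist for all symmetrizable Kac--Moody
algebras. They are the MV polytopes in finite type, and they recover the polytopes
of \cite{BKT} in symmetric affine type.

Gei\ss--Leclerc--Schr\"oer \cite{GLS1,GLS4} defined a generalized preprojective
algebra $\Pi=\Pi(C,D)$ for a symmetrizable generalized Cartan matrix (GCM) $C$ with
symmetrizer $D=\operatorname{diag}(c_i)$. They labelled the maximal components of
its nilpotent varieties by $B$; we denote these components by $Z_b$. For a module
$M$ put
\[
\rk M=\sum_i\frac{\dim e_iM}{c_i}\,\alpha_i,\qquad
P(M)=\operatorname{conv}\{\rk X\mid X\subseteq M\text{ a submodule}\},
\]
and let $P_b$ be the generic value of $P(M)$ on $Z_b$. The main theorem of Murakami
\cite{Mur} says that $P_b$ is the MV polytope of $b$ when $C$ is of finite type
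(type $\mathsf G_2$ is excluded from the statement and treated in a remark). More
recently, Hoskins--Jackson--Vernet \cite{HJV} realized the highest weight crystals
by framed $\Pi$-modules. Fei \cite{Fei} lifted the maximal components to
$\mathbb C[[t]]$, built a monodromy basis from the lifts, and disproved the support
conjecture of \cite{GLS4}.

To our knowledge, the polytopes $P_b$ have not been determined beyond finite type
when $D$ is not the identity. We determine them, together with their decorations,
for all $(C,D)$. There are two obstacles. Submodules of a locally free module need
not be locally free, so it is not even clear that $P_b$ has integral vertices
(Example~\ref{ex:A2}). Moreover, in indefinite type an open set of stability
conditions lies outside the Tits cone and its negative, and so cannot be reached by
reflection functors.

\begin{hA}
The algebra $\Pi$ is the special fibre of an algebra over a discrete valuation ring.
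The geometric generic fibre is the ordinary preprojective algebra of a quiver with
an automorphism $\sigma$. The $\sigma$-stable components $\tZ_b$ of its nilpotent
varieties are also labelled by $B$. Let $\tP_b$ be the generic value of $P(M)$ on
$\tZ_b$.

\begin{theorem}[$\doteq$ Theorems \ref{thm:key} and \ref{thm:fold}]\label{main1}
For all $(C,D)$ and all $b\in B$ we have $P_b=\tP_b$. In particular, for any
stability condition, a generic module of $Z_b$ is semistable if and only if a
generic module of $\tZ_b$ is.
\end{theorem}

The deformation comes from \cite{GLS6} for hereditary species and from \cite{Fei}
for preprojective algebras. It gives $\tP_b\subseteq P_b$ by semicontinuity. The
opposite inclusion is the main point of this paper. Langton's method \cite{Lan}
yields a lattice with semistable reduction, but nothing forces this reduction to lie
on a maximal component. We therefore add a framing as in \cite{CB}, and degenerate
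to a graded stable module, following Simpson \cite{Sim}, before choosing the lattice.
As for Nakajima's Lagrangians \cite{Nak}, the graded module lies in a smooth cell.
The special fibre of this cell produces the required component.
\end{hA}

\begin{hB}
A linear form $\theta$ on the real span of the roots defines torsion classes
$\cT_\theta\subseteq\overline{\cT}_\theta$ and a category $\cR_\theta$ of semistable
modules (\S\ref{ss:torsion}). For a class $\mathcal C$ of $\Pi$-modules, let
$B(\mathcal C)$ be the set of $b$ such that a generic module of $Z_b$ lies in
$\mathcal C$.

\begin{theorem}[$\doteq$ Theorem \ref{thm:chain} and Corollary \ref{cor:count}]
\label{main2}
Let $0=\cT_0\subseteq\cT_1\subseteq\dots\subseteq\cT_l=\operatorname{rep}\Pi$ be
torsion classes, the intermediate ones being of the form $\cT_\theta$ or
$\overline{\cT}_\theta$. Let $\cF_k$ be the torsion-free class paired with $\cT_k$.
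There is a bijection
\[
B\longrightarrow\prod_{k=1}^{l}B(\cT_k\cap\cF_{k-1}),\qquad
b\longmapsto(b_1,\dots,b_l),
\]
such that the $k$-th factor of the torsion filtration of a generic module of $Z_b$
is a generic module of $Z_{b_k}$. Moreover, for every $\theta$,
\[
\sum_{b\in B(\cR_\theta)}x^{\wt b}
=\prod_{\beta\in\Delta^+,\ \theta(\beta)=0}(1-x^\beta)^{-\mult\beta}.
\]
\end{theorem}

For $D$ the identity, the bijection is due to \cite[\S4.5]{BKT}, and the formula is
close to the theorem of Crawley-Boevey--Van den Bergh \cite{CBV}. In finite type, the
chain given by a reduced expression of the longest element yields the PBW
parametrization of \cite{Mur}.
\end{hB}

\begin{hC}
Let $L_b$ be the simple KLR module labelled by $b$. Its polytope $P(L_b)$ is the
convex hull of the weights $\gamma$ with $\Res_{\gamma,\wt b-\gamma}L_b\neq0$. Our
main result is the following.

\begin{theorem}[$\doteq$ Theorems \ref{thm:KLR} and \ref{thm:decorated}]\label{main3}
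Let $C$ be any symmetrizable GCM, $D$ any symmetrizer, and $K$ any algebraically
closed ground field. Then $P_b=P(L_b)$ for all $b\in B$. Each edge of $P_b$ cuts out
a subquotient of a generic module of $Z_b$. This subquotient is generic in some
$Z_c$, and $L_c$ is the label of that edge in the KLR polytope. Thus generic modules
give a crystal isomorphism from the set of maximal components onto the set of
decorated KLR polytopes.
\end{theorem}

This covers $\mathsf G_2$, all twisted and untwisted affine types, and all
indefinite types. It also shows that $P_b$ is independent of $D$ and $K$. The
comparison with KLR modules passes through the dual canonical basis. The use of the
coproduct at the vertices of a polytope to compare bases is close to Baumann's work
\cite{Bau}. No result of \cite{Mur} is used in the proofs.
\end{hC}

\begin{org}
Section~\ref{s:pre} fixes notation and states the results that we quote.
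Section~\ref{s:stab} lifts maximal components and compares stability in the two
fibres. Section~\ref{s:poly} deduces the three theorems above.
\end{org}

\begin{conv}
The field $K$ is algebraically closed, of any characteristic. Modules over algebras
defined over a field are finite dimensional. A property holds for \emph{generic}
$M\in Z$ if it holds on a dense open subset of $Z$. A module $M'$ constructed from a
generic $M\in Z$ is \emph{generic in $Z'$} if, for every dense open $U'\subseteq Z'$,
it is isomorphic to a point of $U'$ for generic $M$. Free modules of finite rank are
also regarded as affine spaces.
\end{conv}

\section{Preliminary}\label{s:pre}

\subsection{Crystals, words and polytopes}\label{ss:words}
Let $C=(c_{ij})_{i,j\in I}$ be a GCM with $DC$ symmetric. Let $R=\bigoplus_i\mathbb
Z\alpha_i$ be the root lattice, $R^+$ its positive cone, $\Delta^+$ the set of
positive roots and $\hgt$ the height. Let $U=U(\mathfrak n)$ be the positive part of
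the enveloping algebra, with Chevalley generators $u_i$. The set $B(r)$ of elements
of $B$ of weight $r\in R^+$ has $\dim U_r$ elements. The operator $\tilde f_i$ lowers
the weight, and $\varphi_i(b)$ is the number of times it can be applied to $b$.

Fix a sequence $j_1,j_2,\dots$ containing each element of $I$ infinitely often. The
\emph{string datum} $a(b)=(a_1,a_2,\dots)$ is given by $a_1=\varphi_{j_1}(b)$,
$a_2=\varphi_{j_2}(\tilde f_{j_1}^{a_1}b)$, and so on. It determines $b$, and we order
$B$ totally by the lexicographic order on string data. We order $B\times B$
lexicographically. Put $w_b=j_1^{a_1}j_2^{a_2}\cdots$, a word in $I$.

For a word $w$, define $a(w)$ by deleting as many initial letters $j_1$ as possible,
then as many $j_2$ as possible, and so on, and recording their numbers. A set of words
is \emph{led by $b$} if the maximum of $a(w)$ on it is $a(b)$. Such a set contains
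$w_b$, and it contains $w_c$ only if $c\le b$.

A linear form $\theta$ on $R\otimes\mathbb R$ is \emph{irrational} if the numbers
$\theta(\alpha_i)$ are linearly independent over $\mathbb Q$. Such forms are dense. An
irrational $\theta$ attains its maximum on a rational polytope $P$ at a single vertex
$v_\theta(P)$.

\begin{definition}
Let $Q=(Q_b)_{b\in B}$ be rational polytopes with $0,\wt b\in Q_b$. Put
\[
\mathfrak T_\theta(Q)=\{b\mid v_\theta(Q_b)=\wt b\},\qquad
\mathfrak F_\theta(Q)=\{b\mid v_\theta(Q_b)=0\}.
\]
We call $Q$ a \emph{factorizing family} if, for every irrational $\theta$, it is
equipped with a bijection $B\to\mathfrak T_\theta(Q)\times\mathfrak F_\theta(Q)$,
$b\mapsto(b',b'')$, such that $\wt b'=v_\theta(Q_b)$ and $\wt b'+\wt b''=\wt b$. We
call $(b',b'')$ the \emph{$\theta$-factorization} of $b$.
\end{definition}

\begin{lemma}\label{lem:compare}
Let $Q^1,Q^2$ be factorizing families with $Q^1_b\subseteq Q^2_b$ for all $b$. Then
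$Q^1_b=Q^2_b$ for all $b$. If, for some $\theta$, the $\theta$-factorization of each
$b$ in $Q^1$ is at most that in $Q^2$, then the two $\theta$-factorizations agree.
\end{lemma}

\begin{proof}
The hypothesis gives $\mathfrak T_\theta(Q^2)\times\mathfrak F_\theta(Q^2)\subseteq
\mathfrak T_\theta(Q^1)\times\mathfrak F_\theta(Q^1)$. Both sets have $|B(r)|$
elements of total weight $r$, so they are equal. Hence
$\sum_{b\in B(r)}\max_{Q^k_b}\theta=\sum_{(b',b'')}\theta(\wt b')$ does not depend on
$k$. The inequalities $\max_{Q_b^1}\theta\le\max_{Q_b^2}\theta$ are therefore
equalities. By density of the irrational forms, the polytopes agree. Finally, two
bijections from $B(r)$ onto the same finite totally ordered set coincide if one is
everywhere at most the other.
\end{proof}

\subsection{Generalized preprojective algebras over a valuation ring}
Let $\cO$ be $K[[t]]$ if $\operatorname{char}K=0$, and the ring of Witt vectors of $K$
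otherwise. It is a complete discrete valuation ring with residue field $K$. Let $\pi$
be a uniformizer and $F$ the fraction field, which has characteristic zero.

If $c_{ij}<0$, put $g_{ij}=\gcd(|c_{ij}|,|c_{ji}|)$, $f_{ij}=|c_{ij}|/g_{ij}$ and
$k_{ij}=\gcd(c_i,c_j)$, so that $c_i=k_{ij}f_{ji}$. Take a quiver on $I$ with a loop
$\eps_i$ at each vertex and $g_{ij}$ \emph{arrows} $j\to i$ whenever $c_{ij}<0$. (The
word ``arrow'' never refers to a loop.) The arrows come in opposite pairs $a,a^*$. Fix
an acyclic orientation $\Omega$. Put $\sgn a=1$ and $\deg a=0$ for $a\in\Omega$, and
$\sgn a=-1$ and $\deg a=1$ otherwise. Let $\Pi_\cO$ be the quotient of the path
algebra over $\cO$ by the relations
\begin{equation}\label{eq:rel}
\eps_i^{c_i}=\pi e_i,\qquad
\eps_i^{f_{ji}}a=a\,\eps_j^{f_{ij}}\ \ (a\colon j\to i),\qquad
\sum_{a\colon j\to i}\sgn a\sum_{s=0}^{f_{ji}-1}\eps_i^s\,aa^*\,\eps_i^{f_{ji}-1-s}=0,
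\end{equation}
where the last relation is imposed for each $i$. With $\deg\eps_i=0$ these relations
are homogeneous. For an $\cO$-algebra $A$ put $\Pi_A=\Pi_\cO\otimes A$. Then
$\Pi=\Pi_K$ is the algebra $\Pi(C,D)$ of \cite{GLS1}.

A module is \emph{nilpotent} if it is killed by a power of the ideal generated by the
arrows. Over any field $\Bbbk$ over $\cO$, we define $\rk M$ and $P(M)$ as in the
introduction. Let $\sub_iM$ be the largest submodule supported at $i$. Define a
sequence $a(M)$ by $a_1(M)=\dim(\sub_{j_1}M)/c_{j_1}$, and continue with
$M/\sub_{j_1}M$ and $j_2$, and so on.

The ring $H_i=\cO[\eps_i]/(\eps_i^{c_i}-\pi)$ is a discrete valuation ring. Put
$S=\prod_iH_i$. Let $E_i$ be $H_i\otimes\Bbbk$, regarded as a module supported at $i$.
A \emph{flag of type} $w=i_1\cdots i_m$ in $M$ is a chain of submodules
$0=M_0\subset\dots\subset M_m=M$ with $M_k/M_{k-1}\cong E_{i_k}$. If one exists, $M$ is
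\emph{$E$-filtered}, and
\begin{equation}\label{eq:word}
a(w)\le a(M).
\end{equation}
Indeed, the initial letters $j_1$ of $w$ give a submodule of $\sub_{j_1}M$. If it is
all of $\sub_{j_1}M$, we pass to the quotient and repeat.

For $a\colon j\to i$, the ring $H_a=\cO[\eps]/(\eps^{k_{ij}}-\pi)$ maps to $H_i$ and
$H_j$ by $\eps\mapsto\eps_i^{f_{ji}}$ and $\eps\mapsto\eps_j^{f_{ij}}$. For
$r=\sum r_i\alpha_i\in R^+$, let $V=\bigoplus V_i$ with $V_i=H_i^{r_i}$, and put
\[
\oH(r)=\bigoplus_{a\colon j\to i}\Hom_{H_a}(V_j,V_i),\qquad \gl(r)=\End_S(V).
\]
The summands for $a$ and $a^*$ have the same rank over $\cO$. Let $h(r)$ be half the
rank of $\oH(r)$. The group scheme $G(r)$ of units of $\gl(r)$ is open in $\gl(r)$. The
last expression in \eqref{eq:rel} defines $\mu\colon\oH(r)\to\gl(r)$, and
$X(r)=\mu^{-1}(0)$ parametrizes the module structures on $V$.

Let $\tau_i$ and $\tau_a$ be the coefficients of $\eps_i^{c_i-1}$ and
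$\eps^{k_{ij}-1}$ in the traces over $H_i$ and $H_a$. They define perfect pairings,
in particular $\langle\xi,\eta\rangle=\sum_i\tau_i(\xi_i\eta_i)$ on $\gl(r)$. The next
lemma is the usual description of the derivative of a moment map (cf.\
\cite[\S12]{GLS1}).

\begin{lemma}\label{lem:moment}
Let $x\in X(r)(\Bbbk)$ for a field $\Bbbk$ over $\cO$. The orthogonal of the image of
$d\mu_x$ is $\End_{\Pi_\Bbbk}(x)$.
\end{lemma}

\begin{proof}
Put $f=f_{ji}$, and let $\phi$ be an $H_a$-linear endomorphism of $V_i$. Then
\[
\tau_i\Bigl(\sum_{s=0}^{f-1}\eps_i^s\phi\,\eps_i^{f-1-s}\Bigr)=\tau_a(\phi).
\]
To see this, reduce to $V_i=H_i$ and use the $H_a$-basis $1,\dots,\eps_i^{f-1}$. The
coefficient of $\eps_i^{f-1}$ in $\eps_i^s\phi(\eps_i^{f-1-s})$ is the diagonal entry
of $\phi$ at $\eps_i^{f-1-s}$. It follows that
$\langle\mu(x),\xi\rangle=\sum_{a\colon j\to i}\sgn a\;\tau_a(x_ax_{a^*}\xi_i)$, whence
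\[
\langle d\mu_x(y),\xi\rangle
=\sum_{a\colon j\to i}\sgn a\;\tau_a\bigl(y_a(x_{a^*}\xi_i-\xi_jx_{a^*})\bigr).
\]
This vanishes for all $y$ exactly when $\xi$ commutes with all arrows.
\end{proof}

\subsection{Maximal components and folding}
Let $\Pi(r)\subseteq X(r)(K)$ be the constructible set of $E$-filtered modules. A
\emph{maximal component} is the closure of an irreducible component of $\Pi(r)$ of
dimension $h(r)$.

\begin{theorem}[{\cite[Theorems 1.1, 1.2 and \S\S3--5]{GLS4}}]\label{thm:GLS}
We have $\dim\Pi(r)\le h(r)$. The maximal components are labelled by $B$, as $Z_b$ with
$r=\wt b$, in such a way that the following holds. If $M\in Z_b$ is generic and
$p=\varphi_i(b)$, then $\sub_iM\cong E_i^p$ and $M/\sub_iM$ is generic in
$Z_{\tilde f_i^pb}$.
\end{theorem}

Over $\oF$ the loops are diagonalizable. Let $\widetilde Q$ be the quiver with vertices
$(i,z)$, where $z^{c_i}=\pi$, and with $g_{ij}$ pairs of opposite arrows between $(i,z)$
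and $(j,z')$ whenever $z^{f_{ji}}=z'^{f_{ij}}$. As in \cite[\S1]{Fei}, $\Pi_{\oF}$ is the
ordinary preprojective algebra of $\widetilde Q$. Indeed, the part of the last relation
in \eqref{eq:rel} between distinct vertices $(i,z_1)$ and $(i,z_2)$ vanishes
identically, because $\sum_sz_1^sz_2^{f-1-s}=0$ when $z_1^f=z_2^f$. After multiplication
by $z/c_i$, the part at $(i,z)$ has the coefficient $\sgn a\cdot z^{f_{ji}}/k_{ij}$ on
$aa^*$. The factor $z^{f_{ji}}/k_{ij}$ is the same at both ends of $a$, so it disappears
on rescaling the arrows over $\Omega$.

Thus the nilpotent points of $X(r)_{\oF}$ form Lusztig's nilpotent variety for the
dimension vector equal to $r_i$ at every $(i,z)$. It is closed and of pure dimension
$h(r)$ \cite[\S12]{Lu1}. Let $\zeta$ be a root of unity of order
$N=\operatorname{lcm}(c_i)$. Then $\sigma(i,z)=(i,\zeta^{N/c_i}z)$ defines an admissible
automorphism of $\widetilde Q$. Its orbits on vertices are indexed by $I$. Each $(i,z)$
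has $|c_{ij}|$ edges to the orbit of $j$, so folding gives back $C$.

\begin{theorem}[{\cite{KS}, \cite[Theorem 14.4.9]{Lu2}; see also \cite{Sav}}]
\label{thm:Lus}
The $\sigma$-stable components of the nilpotent varieties of $\widetilde Q$ form a
crystal isomorphic to $B$, with $\tilde f_i=\prod_z\tilde f_{(i,z)}$. Denote them by
$\tZ_b$. The last assertion of Theorem~\ref{thm:GLS} holds for $\tZ_b$ as well.
\end{theorem}

Here we use the crystal structure defined by socles. In particular $a(M)=a(b)$ for
generic $M$ in $Z_b$ or in $\tZ_b$. Having a submodule of a given dimension vector is a
closed condition. Hence $P(M)$ has generic values $P_b$ on $Z_b$ and $\tP_b$ on $\tZ_b$.

\subsection{Torsion pairs and extensions of components}\label{ss:torsion}
Write $\theta(M)=\theta(\rk M)$. Let $\cT_\theta$ (resp.\ $\overline{\cT}_\theta$) consist
of the modules all of whose nonzero quotients have $\theta>0$ (resp.\ $\theta\ge0$). Let
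$\cF_\theta$ (resp.\ $\overline{\cF}_\theta$) consist of those all of whose nonzero
submodules have $\theta<0$ (resp.\ $\theta\le0$). Put
$\cR_\theta=\overline{\cT}_\theta\cap\overline{\cF}_\theta$. These are open conditions in
families.

Among the submodules of $M$ on which $\theta$ is maximal, there is a smallest one
$T^{\min}_\theta M$ and a largest one $T^{\max}_\theta M$. They are the torsion submodules
for the torsion pairs $(\cT_\theta,\overline{\cF}_\theta)$ and
$(\overline{\cT}_\theta,\cF_\theta)$; see \cite[\S3]{BKT}. Their uniqueness has two
consequences. By Galois descent, they commute with the extension from $F$ to $\oF$. For a
graded module over an infinite field they are graded, since the operators
$\lambda^{\deg}$ permute the submodules of each dimension vector.

If $\theta$ is irrational, the two submodules coincide, and we denote them by $t_\theta M$.
This is the only submodule of rank $v_\theta(P(M))$. Hence
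$\mathfrak T_\theta(P)=B(\cT_\theta)$ and $\mathfrak F_\theta(P)=B(\cF_\theta)$ for the
family $P=(P_b)$.

\begin{prop}\label{prop:tildefact}
The family $\tP=(\tP_b)$ is factorizing. For generic $M\in\tZ_b$, the modules $t_\theta M$
and $M/t_\theta M$ are generic in $\tZ_{b'}$ and $\tZ_{b''}$.
\end{prop}

\begin{proof}
By \cite[\S4.5]{BKT}, taking the torsion submodule and the quotient of a generic module
is a bijection from the set of all components for $\widetilde Q$ to the set of pairs of
components which are generically in $\cT_\theta$ and $\cF_\theta$. These two classes are
$\sigma$-stable, so the bijection commutes with $\sigma$. Take fixed points.
\end{proof}

Over $K$, the argument of \cite[\S4.5]{BKT} gives an injection.

\begin{lemma}\label{lem:ext}
Let $\theta$ be irrational, $b'\in B(\cT_\theta)$ and $b''\in B(\cF_\theta)$. There is a
maximal component $Z_b$ such that $t_\theta M$ and $M/t_\theta M$ are generic in $Z_{b'}$
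and $Z_{b''}$ for generic $M\in Z_b$. The map $(b',b'')\mapsto b$ is injective.
\end{lemma}

\begin{proof}
Write $V=V'\oplus V''$ with ranks $r'=\wt b'$ and $r''=\wt b''$, and put $r=r'+r''$. Take
dense open subsets $U'\subseteq Z_{b'}$ and $U''\subseteq Z_{b''}$ consisting of
$E$-filtered modules in $\cT_\theta$ and $\cF_\theta$. For $(x',x'')\in U'\times U''$, the
equation
\begin{equation}\label{eq:block}
\mu\begin{pmatrix}x'&y\\0&x''\end{pmatrix}=0
\end{equation}
says that $y$ lies in the kernel of a linear map to $\Hom_S(V'',V')_K$. This map is a
block of $d\mu_{x'\oplus x''}$. By Lemma~\ref{lem:moment}, its cokernel is dual to
$\Hom_\Pi(x',x'')=0$. The variable $y$ ranges over a space of dimension
$h(r)-h(r')-h(r'')$. So the solutions form a vector bundle $Y$ over $U'\times U''$ with
$\dim Y=h(r)-s$, where $s=\dim\Hom_S(V'',V')_K$.

The stabilizer of $V'$ has codimension $s$ in $G(r)_K$, and $V'$ is the torsion submodule
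of each point of $Y$. Hence the fibres of $G(r)_K\times Y\to\Pi(r)$ have dimension at most
$\dim G(r)_K-s$. The image is therefore irreducible of dimension at least $h(r)$, so it is
dense in a maximal component $Z_b$. Shrinking $U'$ and $U''$ does not change $Z_b$. This
gives the genericity assertion, which implies injectivity.
\end{proof}

The following example shows why surjectivity needs a further argument.

\begin{example}\label{ex:A2}
Let $C$ be of type $\mathsf A_2$, $D=\operatorname{diag}(2,2)$ and $r=\alpha_1+\alpha_2$.
Then $X(r)(K)$ consists of the pairs $(x,y)$ in $K[\eps]/(\eps^2)$ with $xy=0$, where $x$
is the arrow $1\to2$. The module $(\eps,0)$ is $E$-filtered, but its polytope has the
vertices $\frac12\alpha_1$ and $\alpha_1+\frac12\alpha_2$. The locally free nilpotent
modules $(\lambda\eps,\lambda'\eps)$ form a family of dimension $2=h(r)$, and their
polytopes have non-integral vertices too.
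\end{example}

\subsection{KLR modules and the dual canonical basis}
Take KLR algebras of type $C$ over any field, with any admissible parameters. We consider
finite dimensional graded modules up to shift, and use the following facts from
\cite{KL1,KL2,LV,Rou}.
\begin{enumerate}
\item The simple modules are absolutely simple and form a crystal isomorphic to $B$. We use
the crystal structure which acts on the left ends of words. The set of words of $L_b$ is
then led by $b$.
\item For $w=i_1\cdots i_m$ put $u_w=u_{i_1}\cdots u_{i_m}$. The characters
$\ch L_b\colon u_w\mapsto\dim e(w)L_b$, for $b\in B(r)$, form a basis of $U_r^*$.
\item Induction $\circ$ is left adjoint to restriction. The character of $L'\circ L''$ is
the shuffle product of the characters of $L'$ and $L''$.
\end{enumerate}
The polytope $P(L)$ is the convex hull of the weights of the prefixes of the words of $L$.
The next lemma is a two-step form of the semi-cuspidal decomposition of \cite{TW}.

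\begin{lemma}\label{lem:KLRfact}
The family $(P(L_b))$ is factorizing, with
$\Res_{\wt b',\wt b''}L_b\cong L_{b'}\boxtimes L_{b''}$.
\end{lemma}

\begin{proof}
Let $b'\in\mathfrak T_\theta$ and $b''\in\mathfrak F_\theta$ for this family. A prefix of a
shuffle of words of $L_{b'}$ and $L_{b''}$ has $\theta$-value at most $\theta(\wt b')$.
Equality holds only if the prefix consists of the whole first word and nothing of the
second. Hence $\Res_{\wt b',\wt b''}(L_{b'}\circ L_{b''})=L_{b'}\boxtimes L_{b''}$. This
simple module generates $L_{b'}\circ L_{b''}$, so every proper submodule has zero
restriction. Thus there is a unique simple quotient $L$. It has the same restriction, and
$v_\theta(P(L))=\wt b'$.

Conversely, let $L$ be simple of weight $r$, and put $\gamma=v_\theta(P(L))$. Choose a simple
submodule $L_{b'}\boxtimes L_{b''}$ of $\Res_{\gamma,r-\gamma}L$. The maximality of
$\theta(\gamma)$ gives $b'\in\mathfrak T_\theta$ and $b''\in\mathfrak F_\theta$. By
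adjunction, $L$ is a quotient of $L_{b'}\circ L_{b''}$.
\end{proof}

Let $(\delta_b)$ be dual to the canonical basis of $U$, specialized at $v=1$ and labelled by
the crystal structure coming from left multiplication. Put
$\operatorname{supp}\delta_b=\{w\mid\delta_b(u_w)\ne0\}$.

\begin{prop}\label{prop:can}
If $w\in\operatorname{supp}\delta_b$, then every module in $\tZ_b$ has a flag of type $w$.
The set $\operatorname{supp}\delta_b$ is led by $b$.
\end{prop}

\begin{proof}
The first statement is defined over $\overline{\mathbb Q}$, so we may work over $\mathbb C$.
In Lusztig's construction by folding \cite[Chapters 12--13 and 14.4.9]{Lu2}, $u_w$ is the
class of the direct image $\mathcal L_w$ of the constant sheaf on a variety of stable flags
for $\widetilde Q$. The $k$-th step of these flags has dimension one at each vertex over
$i_k$. The coefficient of $b$ in $u_w$ is, up to sign, a sum of traces of $\sigma$ on the
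multiplicity spaces of the simple perverse sheaf labelled by $b$. If the coefficient is
nonzero, a shift of this sheaf is a summand of $\mathcal L_w$.

The singular support of this simple sheaf contains the component with the same label
\cite[Theorem 6.2.2]{KS}. Every point of the singular support of $\mathcal L_w$ has a stable
flag of the given type \cite[Theorem 13.3]{Lu1}. These references read flags and crystal
operators from the top of a module. Transposition turns both into our convention. Since the
vertices over $i$ are pairwise non-adjacent, the factors of the flag are the $E_{i_k}$.

By \eqref{eq:word}, we now have $a(w)\le a(b)$ on $\operatorname{supp}\delta_b$. Finally, the
coefficient of $b$ in the monomial of divided powers $u_{j_1}^{(a_1)}u_{j_2}^{(a_2)}\cdots$
is $1$, by repeated use of \cite[Theorem 14.3.2]{Lu2}. So $w_b\in\operatorname{supp}\delta_b$,
and $a(w_b)=a(b)$ by (1) above.
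\end{proof}

\section{On stability of lattices}\label{s:stab}

\subsection{Lifting maximal components}
A \emph{lattice} is a $\Pi_\cO$-module $L$ which is free of finite rank over $\cO$. Each
$e_iL$ is then free over the discrete valuation ring $H_i$. So lattices of rank $r$ are given
by the points of $X(r)(\cO)$.

\begin{lemma}\label{lem:special}
Let $L$ be a lattice, $M=L/\pi L$ and $\tM=L\otimes\oF$. Then $P(\tM)\subseteq P(M)$ and
$a(\tM)\le a(M)$. If $\tM$ is nilpotent, then $M$ is $E$-filtered.
\end{lemma}

\begin{proof}
For a submodule $X\subseteq L\otimes F$, both $L\cap X$ and $L/(L\cap X)$ are lattices. So
$L\cap X$ reduces to a submodule of $M$ of rank $\rk X$. The submodules $t_\theta\tM$ are
defined over $F$, which gives the inclusion of polytopes. The submodule $\sub_{j_1}\tM$ is
also defined over $F$, and it reduces into $\sub_{j_1}M$. If the ranks are equal, pass to the
quotient lattice and repeat. This proves $a(\tM)\le a(M)$. Finally, the simple nilpotent
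$\Pi_F$-modules are the fields $H_i\otimes F$. If $\tM$ is nilpotent, intersecting $L$ with a
composition series of $L\otimes F$ gives a filtration with factors $H_i$.
\end{proof}

Integral families of the following kind are constructed over $\mathbb C[[t]]$ in \cite{Fei}.
We include a proof in our setting.

\begin{prop}\label{prop:lift}
For $b\in B(r)$ there are an open subscheme $U_b$ of an affine space over $\cO$, with
nonempty special fibre, and a morphism $U_b\to X(r)$. The images of $U_{b,K}$ and
$U_{b,\oF}$ are dense subsets of $Z_b$ and $\tZ_b$.
\end{prop}

\begin{proof}
We use induction on $\hgt r$, the case $r=0$ being clear. Choose $i$ with
$p=\varphi_i(b)>0$, and put $c=\tilde f_i^pb$. Replace $U_c$ by the open subscheme on which
$\sub_i=0$. It meets the special fibre because $\varphi_i(c)=0$.

Consider \eqref{eq:block} with $x'$ the lattice $H_i^p$ and $x''$ the family over $U_c$. At
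every geometric point we have $\Hom(E_i^p,x'')=0$. By Lemma~\ref{lem:moment}, the solutions
form a vector bundle $Y$ on $U_c$. Shrink $U_c$ around a point of its special fibre so that
$Y$ is trivial. Put $U_b=G(r)\times Y$, mapping to $X(r)$ by the action.

In each of the two fibres, the closure of the image is irreducible. It lies in the closure of
the $E$-filtered locus, respectively in the nilpotent variety. It contains $Z_b$, respectively
$\tZ_b$, by Theorems~\ref{thm:GLS} and~\ref{thm:Lus}. The dimension bound gives equality.
\end{proof}

\begin{cor}\label{cor:lift}
Given dense open subsets of $Z_b$ and $\tZ_b$, there is a point of $X(r)(\cO)$ whose two
fibres lie in these subsets. In particular, $F$-points are dense in $\tZ_b$, and
$\tP_b\subseteq P_b$.
\end{cor}

\begin{proof}
Choose a $K$-point of $U_b$ which maps into the first subset. Its lifts to $U_b(\cO)$ form a
translate of $\pi\cO^n$ in the ambient affine space $\mathbb A^n$. They are therefore Zariski
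dense over $\oF$. The inclusion of polytopes follows from Lemma~\ref{lem:special}.
\end{proof}

\subsection{Framed modules and stable reduction}
Fix $r\in R^+$ and an irrational $\theta$. Choose $m\ge1$ with $m\ge c_ir_i$ for all $i$. Add a
vertex $\infty$ to $I$, with
\[
c_\infty=1,\qquad c_{i\infty}=-m,\qquad c_{\infty i}=-mc_i .
\]
This is again a symmetrizable datum, so the preceding constructions apply to it. There are $m$
new arrows $i\to\infty$ for each $i$, which we add to $\Omega$, and their opposites. Put
$r^\sharp=r+\alpha_\infty$ and $\theta(\alpha_\infty)=-\theta(r)$.

A \emph{framed module} is a module over the enlarged algebra, over a field, of rank $r^\sharp$.
Call it \emph{stable} if $\theta(X)\le0$ for all submodules $X$. Since its space at $\infty$ is
a line and $\theta$ is irrational on $R$, the inequality is then strict unless $X$ is zero or
everything. Thus nonzero maps between stable modules are isomorphisms. Over an algebraically
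closed field, their endomorphisms are scalars. Stability over $F$ is equivalent to stability
over $\oF$.

A finite decreasing filtration $(N^{\ge p})_{p\in\mathbb Z}$ of a framed module $N$ by
$S$-submodules is \emph{admissible} if $aN^{\ge p}\subseteq N^{\ge p+\deg a}$ for all arrows
$a$. Then each $N^{\ge p}$ is a submodule, and $\gr N$ is a graded framed module. Since $\Omega$
is acyclic, $N$ and $\gr N$ are nilpotent. The next lemma adapts the construction of \cite{Sim}.

\begin{lemma}\label{lem:Simpson}
\leavevmode
\begin{enumerate}
\item A stable nilpotent framed module $N$ over $F$ has an admissible filtration with $\gr N$
stable.
\item Over any field, such a filtration is unique up to a shift of the index.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The powers of the ideal of arrows give one admissible filtration. To any admissible
filtration attach the number $\sum_p\theta(N^{\ge p})$. Its terms lie in a fixed finite set of
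nonpositive numbers, and almost all of them vanish. Only finitely many such sums exceed a given
bound, so some filtration maximizes the sum.

Suppose that the corresponding $\gr N$ is not stable. Then $T=T^{\min}_\theta\gr N$ is graded,
and $\theta(T)>0$. Let $\widehat N^{\ge p+1}$ be the preimage of $T^p$ in $N^{\ge p}$. This is an
admissible filtration, and its sum is larger by $\theta(T)$, a contradiction.

(2) Given two such filtrations $N_1^{\ge\bullet}$ and $N_2^{\ge\bullet}$, take the largest $s$
with $N_1^{\ge p}\subseteq N_2^{\ge p+s}$ for all $p$. The induced map between the associated
graded modules is nonzero, hence an isomorphism. Comparing dimensions gives
$N_1^{\ge p}=N_2^{\ge p+s}$.
\end{proof}

The following is Langton's argument \cite{Lan}, carried out for graded modules.

\begin{lemma}\label{lem:Langton}
A graded stable framed module $N$ over $F$ is spanned by a graded lattice with stable reduction.
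\end{lemma}

\begin{proof}
Since $N$ is nilpotent and the loops are integral over $\cO$, a homogeneous basis generates a
graded lattice $L_0$. Define $T_k=T^{\min}_\theta(L_k/\pi L_k)$, and let $L_{k+1}$ be the preimage
of $T_k$ in $L_k$. These lattices are graded. There are exact sequences
\[
0\to L_k/L_{k+1}\xrightarrow{\ \pi\ }L_{k+1}/\pi L_{k+1}\to T_k\to0,
\]
with $L_k/L_{k+1}\in\overline{\cF}_\theta$. Hence $\theta(T_{k+1})\le\theta(T_k)$. If equality
holds, then $T_{k+1}\to T_k$ is onto, by the minimality of $T_k$. Only finitely many values of
$\theta$ and of the dimension occur. After discarding finitely many terms, we may therefore assume
that all the maps $T_{k+1}\to T_k$ are bijective.

Surjectivity means $L_{k+1}=L_{k+2}+\pi L_k$. By induction, $L_k=L_{k+1}+\pi^kL_0$ for all $k$. Put
$L_\infty=\bigcap_kL_k$. By completeness of $\cO$, we get $L_k=L_\infty+\pi^kL_0$. For each vertex
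$i$, the $\cO$-module $e_i(L_0/L_k)$ has length $k\dim e_i(L_0/L_1)$. It follows that
$e_i(L_0/L_\infty)$ has rank $\dim e_i(L_0/L_1)$ over $\cO$. So $L_\infty\otimes F$ is a submodule of
$N$ with the dimension vector of $T_0$. Stability of $N$ gives $\theta(T_0)\le0$. Thus $T_0=0$, and
$L_0/\pi L_0$ is stable.
\end{proof}

\subsection{Smooth cells and comparison of the two fibres}
Write $G=G(r^\sharp)$. Let $V=\bigoplus_pV^p$ be a graded free module of rank $r^\sharp$ over the
enlarged ring $S$. Let $\gl^q\subseteq\gl(r^\sharp)$ be the part of degree $q$. Let
$\oH^q\subseteq\oH(r^\sharp)$ consist of the $x$ with $x_aV^p\subseteq V^{p+\deg a+q}$ for all $a$
and $p$. Put
\[
A=\bigoplus_{q\ge0}\oH^q,\qquad\fu=\bigoplus_{q\ge1}\gl^q .
\]
Then $\mu(A)\subseteq\fu$. The stabilizer $G^+$ of the filtration $V^{\ge p}=\bigoplus_{p'\ge p}V^{p'}$
has connected fibres, of codimension $\operatorname{rank}\fu$ in those of $G$. For $a\colon j\to i$ in
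$\Omega$, the space $A$ contains the block $V_j^p\to V_i^{p'}$ of $x_a$ if $p'\ge p$. It contains the
opposite block of $x_{a^*}$ if $p'<p$. Hence $A$ has rank $h(r^\sharp)$.

Write $x=\sum_qx^q$ for $x\in A$. If $\mu(x)=0$, the filtration $V^{\ge\bullet}$ is admissible for
$x$, and $\gr x=x^0$. Let $Y(V)$ be the open subscheme of $A\cap\mu^{-1}(0)$ on which $x^0$ is
geometrically stable. It is preserved by $G^+$. Its geometric points are nilpotent, and they are
stable because $\theta(X)=\theta(\gr X)$ for a submodule $X$.

\begin{prop}\label{prop:cell}
\leavevmode
\begin{enumerate}
\item The scheme $Y(V)$ is smooth over $\cO$.
\item Let $\Bbbk$ be $K$ or $\oF$, and let $Y'$ be an irreducible component of $Y(V)_\Bbbk$. Then
$\dim(G_\Bbbk\cdot Y')\ge h(r^\sharp)$.
\item Suppose that $y_1\in Y(V_1)(K)$ and $y_2\in Y(V_2)(K)$ are isomorphic modules. Then $V_2$ can be
identified with a shift of $V_1$, in such a way that $y_1$ and $y_2$ lie in the same connected
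component of $Y(V_1)=Y(V_2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x$ be a geometric point of $Y(V)$. The endomorphisms of $x^0$ are scalars, and these lie in
$\gl^0$. The trace pairing matches $\gl^q$ with $\gl^{-q}$, and $d\mu_{x^0}$ maps $\oH^q$ to
$\gl^{q+1}$. By Lemma~\ref{lem:moment}, $d\mu_{x^0}(\oH^q)=\gl^{q+1}$ for all $q\ge0$. The map
$d\mu_x$ differs from $d\mu_{x^0}$ by terms of higher degree, so $d\mu_x\colon A\to\fu$ is onto as
well. Thus $Y(V)$ is smooth over $\cO$, of relative dimension $h(r^\sharp)-\operatorname{rank}\fu$.

If $gy=g'y'$ with $y,y'\in Y'$, then $gV^{\ge\bullet}=g'V^{\ge\bullet}$ by
Lemma~\ref{lem:Simpson}(2). So the fibres of the action map on $G_\Bbbk\times Y'$ have dimension at
most $\dim G^+_\Bbbk$. This gives (2).

In (3), the same lemma shows that an isomorphism matches the two filtrations after a shift. The
graded pieces of $V_1$ and of the shifted $V_2$ then have equal ranks, and we identify them. Now
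$y_2\in G^+(K)y_1$, and $G^+_K$ is connected.
\end{proof}

We come to the key result.

\begin{theorem}\label{thm:key}
For every irrational $\theta$ we have $\mathfrak T_\theta(P)=\mathfrak T_\theta(\tP)$ and
$\mathfrak F_\theta(P)=\mathfrak F_\theta(\tP)$.
\end{theorem}

\begin{proof}
Since $\tP_b\subseteq P_b$, the left-hand sets are contained in the right-hand ones. It suffices to
compare their cardinalities in each weight $r$. Transposition is a duality which permutes the maximal
components over $K$, and the $\sigma$-stable components over $\oF$. It exchanges $\cF_\theta$ and
$\cT_{-\theta}$. So it is enough to construct an injection
\[
\mathfrak T_\theta(\tP)\cap B(r)\longrightarrow\mathfrak T_\theta(P)\cap B(r).
\]
Let $J$ be the summand of $\oH(r^\sharp)$ belonging to the arrows $i\to\infty$. Setting the arrows out
of $\infty$ equal to zero embeds $X(r)\times J$ in $X(r^\sharp)$. We have
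$h(r^\sharp)=h(r)+\operatorname{rank}J$. Fix $b\in\mathfrak T_\theta(\tP)\cap B(r)$.

\emph{Step 1: a stable point over $F$.}
By its dimension, $\tZ_b\times J_{\oF}$ is a component of the framed nilpotent variety. By
Corollary~\ref{cor:lift}, it has an $F$-point $N=(M,j)$ with the following three properties. It lies on
no other component. The module $M$ lies in $\cT_\theta$. For each $i$, the $m$ linear forms on $e_iM$
given by $j$ have no common kernel.

A submodule of $N$ which vanishes at $\infty$ is then zero. Every other submodule has the form
$X\oplus e_\infty N$ with $X\subseteq M$, and its $\theta$-value is $-\theta(M/X)\le0$. So $N$ is stable.

\emph{Step 2: the cell attached to $b$.}
By Lemmas~\ref{lem:Simpson} and~\ref{lem:Langton}, $N$ has an admissible filtration such that $\gr N$ is
stable and is spanned by a graded lattice $V$ with stable reduction. This lattice defines a section
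$x^0\in Y(V)(\cO)$. Let $Y_b$ be the connected component of $Y(V)$ which contains it.

Split the filtration of $N$ over $S\otimes F$. This identifies $N$ with a point $x=\sum_qx^q$ of
$Y(V)(F)$ whose part of degree zero is $x^0$. The curve $\lambda\mapsto\sum_q\lambda^qx^q$ lies in
$Y(V)_F$ and joins $x^0$ to $x$. Hence $x\in Y_b$.

The scheme $Y_b$ is connected and smooth over $\cO$, so it is integral. Its generic fibre is smooth and
connected and has an $F$-point, so it is geometrically irreducible. Thus $G_{\oF}\cdot Y_{b,\oF}$ is an
irreducible subset of the framed nilpotent variety. It has dimension at least $h(r^\sharp)$ by
Proposition~\ref{prop:cell}(2), and it contains $N$. By the choice of $N$,
\begin{equation}\label{eq:dense}
\overline{G_{\oF}\cdot Y_{b,\oF}}=\tZ_b\times J_{\oF}.
\end{equation}
In particular, the arrows out of $\infty$ vanish on the generic fibre of $Y_b$. As $Y_b$ is integral,
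they vanish on all of $Y_b$.

\emph{Step 3: the special fibre.}
The special fibre of $Y_b$ is nonempty, since $Y_b$ has a section. Choose an irreducible component
$Y_b'$ of it, and let $(M_0,j_0)$ be a point of $Y_b'$. By smoothness and Hensel's lemma, this point
lifts to $Y_b(\cO)$. Forgetting the framing, we obtain a lattice with reduction $M_0$ and with nilpotent
generic fibre. By Lemma~\ref{lem:special}, $M_0$ is $E$-filtered. Applying the stability of $(M_0,j_0)$
to the submodules $X\oplus K$ with $X\subseteq M_0$, we find that $M_0\in\cT_\theta$.

So $G_K\cdot Y_b'$ is an irreducible constructible subset of $(\Pi(r)\cap\cT_\theta)\times J_K$, of
dimension at least $h(r)+\dim J_K$. By Theorem~\ref{thm:GLS}, it is dense in $Z_c\times J_K$ for a maximal
component $Z_c$, and $c\in\mathfrak T_\theta(P)$. We send $b$ to $c$.

\emph{Step 4: injectivity.}
Suppose that $b_1$ and $b_2$ are both sent to $c$. The dense constructible subsets $G_K\cdot Y'_{b_1}$ and
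$G_K\cdot Y'_{b_2}$ of $Z_c\times J_K$ must meet. By Proposition~\ref{prop:cell}(3), we have
$Y_{b_1}=Y_{b_2}$ after identifying the two graded modules. Now \eqref{eq:dense} gives $b_1=b_2$.
\end{proof}

\section{Nilpotent varieties and KLR polytopes}\label{s:poly}

\subsection{Harder--Narasimhan factors of generic modules}

\begin{theorem}\label{thm:fold}
We have $P_b=\tP_b$ for all $b$. Let $\theta$ be irrational, and let $(b',b'')$ be the
$\theta$-factorization of Proposition~\ref{prop:tildefact}. For generic $M\in Z_b$, the modules
$t_\theta M$ and $M/t_\theta M$ are generic in $Z_{b'}$ and $Z_{b''}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:key} and Proposition~\ref{prop:tildefact}, the set
$\mathfrak T_\theta(P)\times\mathfrak F_\theta(P)$ has $|B(r)|$ elements of total weight $r$. So the
injection of Lemma~\ref{lem:ext} is a bijection, and its inverse $b\mapsto(b'_K,b''_K)$ makes $P$ a
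factorizing family. Since $\tP_b\subseteq P_b$, Lemma~\ref{lem:compare} gives $P_b=\tP_b$.

By Corollary~\ref{cor:lift}, choose a lattice $L$ whose fibres $M$ and $\tM$ are generic in $Z_b$ and
$\tZ_b$. The sublattice $L'=L\cap t_\theta\tM$ reduces to a submodule of $M$ of rank $v_\theta(P_b)$,
which must be $t_\theta M$. Apply Lemma~\ref{lem:special} to $L'$ and to $L/L'$. We obtain
$a(b')\le a(b'_K)$ and $a(b'')\le a(b''_K)$. By Lemma~\ref{lem:compare}, $(b',b'')=(b'_K,b''_K)$.
\end{proof}

A module $M$ lies in $\cR_\theta$ exactly when $\theta(M)=0$ and $\theta\le0$ on $P(M)$. So
Theorem~\ref{main1} follows.

\begin{theorem}\label{thm:chain}
Let $(\cT_k,\cF_k)_{0\le k\le l}$ be as in Theorem~\ref{main2}, and let $t_kM$ be the torsion submodule
of $M$ for $\cT_k$. There is a bijection
\[
B\to\prod_{k=1}^lB(\cT_k\cap\cF_{k-1}),\qquad b\mapsto(b_1,\dots,b_l),
\]
such that $t_kM/t_{k-1}M$ is generic in $Z_{b_k}$ for generic $M\in Z_b$. In particular, these factors are
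locally free and $E$-filtered.
\end{theorem}

\begin{proof}
Fix $r$, and consider only modules of rank at most $r$. Finitely many dimension vectors occur. On these
modules, the pairs $(\cT_\theta,\overline{\cF}_\theta)$ and $(\overline{\cT}_\theta,\cF_\theta)$ agree with
the pairs given by irrational forms close to $\theta-\eta\hgt$ and $\theta+\eta\hgt$ respectively, for small
$\eta>0$. So Theorem~\ref{thm:fold} gives bijections $B\to B(\cT_{k-1})\times B(\cF_{k-1})$.

An extension with submodule in $\cT_{k-1}$ lies in $\cT_k$ if and only if its quotient does. Hence these
bijections restrict to bijections
\[
B(\cT_k)\to B(\cT_{k-1})\times B(\cT_k\cap\cF_{k-1}).
\]
Compose them for $k=l,l-1,\dots,2$.
\end{proof}

The Harder--Narasimhan filtration for a slope $\theta/\hgt$ is the torsion filtration for the classes
$\overline{\cT}_{\theta-\lambda\hgt}$, with $\lambda$ decreasing. So the theorem identifies $B$ with the set
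of finite sequences of nonzero, generically semistable maximal components of strictly decreasing slopes.

\begin{cor}\label{cor:count}
For every $\theta$,
\[
\sum_{b\in B(\cR_\theta)}x^{\wt b}=\prod_{\beta\in\Delta^+,\ \theta(\beta)=0}(1-x^\beta)^{-\mult\beta}.
\]
In particular, if $\beta\in R^+$ is nonzero and $R\cap\ker\theta=\mathbb Z\beta$, then exactly $\mult\beta$
maximal components of rank $\beta$ are generically $\theta$-semistable.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:chain} to $\cT_\theta\subseteq\overline{\cT}_\theta$. By the PBW theorem, the
generating series of $B$ is $\prod_{\beta\in\Delta^+}(1-x^\beta)^{-\mult\beta}$. It is thus the product of
the series of $B(\cT_\theta)$, $B(\cR_\theta)$ and $B(\cF_\theta)$. These have constant term $1$, and their
other terms have $\theta>0$, $\theta=0$ and $\theta<0$ respectively. Take logarithms and keep the terms with
$\theta=0$.
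\end{proof}

This proves Theorem~\ref{main2}.

\subsection{KLR polytopes from generalized preprojective algebras}

\begin{theorem}\label{thm:KLR}
We have $P_b=P(L_b)$ for all $b$. This polytope is also the convex hull of the weights of the prefixes of the
words in $\operatorname{supp}\delta_b$. For every irrational $\theta$, the $\theta$-factorizations of
Lemma~\ref{lem:KLRfact} and Theorem~\ref{thm:fold} agree.
\end{theorem}

\begin{proof}
In this proof, $(c',c'')$ denotes the factorization of $c$ from Lemma~\ref{lem:KLRfact}, and
$(c'_\circ,c''_\circ)$ the one from Proposition~\ref{prop:tildefact}. Let $r=\wt b$, and write
$\delta_b=\sum_cA_c\ch L_c$. If $c$ is the largest element with $A_c\ne0$, then
$\operatorname{supp}\delta_b$ is led by $c$. By Proposition~\ref{prop:can}, this element is $b$. So $A_b\ne0$.

Fix an irrational $\theta$. Among the vertices $v_\theta(P(L_c))$ with $A_c\ne0$, let $\gamma$ be the one with
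the largest $\theta$-value. Let $\mathcal S$ be the set of $c$ with $A_c\ne0$ and $v_\theta(P(L_c))=\gamma$.
For words $w',w''$ of weights $\gamma,r-\gamma$, Lemma~\ref{lem:KLRfact} gives
\[
\delta_b(u_{w'w''})=\sum_{d\in\mathcal S}A_d\,\ch L_{d'}(u_{w'})\,\ch L_{d''}(u_{w''}).
\]
Choose $c\in\mathcal S$ with $(c',c'')$ maximal, and take $w'=w_{c'}$ and $w''=w_{c''}$. A nonzero term on the
right has $d'\ge c'$ and $d''\ge c''$, which forces $d=c$. The term $d=c$ is nonzero. Hence
$w_{c'}w_{c''}\in\operatorname{supp}\delta_b$.

By Proposition~\ref{prop:can}, a generic $\tM\in\tZ_b$ has a flag of type $w_{c'}w_{c''}$. So $\gamma\in\tP_b$,
and
\[
\max_{P(L_b)}\theta\le\theta(\gamma)\le\max_{\tP_b}\theta .
\]
As $\theta$ is an arbitrary irrational form, $P(L_b)\subseteq\tP_b$. Lemma~\ref{lem:compare} and
Theorem~\ref{thm:fold} now give $P(L_b)=\tP_b=P_b$.

Consequently $\gamma=v_\theta(P_b)$ and $b\in\mathcal S$. Every vertex of $P_b$ is thus the weight of a prefix of
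a word in $\operatorname{supp}\delta_b$. All such weights lie in $\tP_b$ by Proposition~\ref{prop:can}. This
proves the second assertion.

Finally, the step of rank $\gamma$ in the flag above must be $t_\theta\tM$. Apply \eqref{eq:word} to
$t_\theta\tM$ and to $\tM/t_\theta\tM$. We obtain $c'\le b'_\circ$ and $c''\le b''_\circ$. Therefore
$(b',b'')\le(c',c'')\le(b'_\circ,b''_\circ)$, and Lemma~\ref{lem:compare} shows that the two factorizations agree.
\end{proof}

We turn to the decorations. Let $e$ be an edge of $P(L_b)$ with endpoints $\gamma_1,\gamma_2$, where
$\hgt\gamma_1<\hgt\gamma_2$. In the decorated KLR polytope of \cite{TW}, the label of $e$ is the middle factor of
the simple module $\Res_{\gamma_1,\gamma_2-\gamma_1,\wt b-\gamma_2}L_b$. The decorated polytope determines $L_b$
\cite[Theorem D]{TW}. The set of decorated KLR polytopes therefore inherits the crystal structure of the simple
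modules.

\begin{theorem}\label{thm:decorated}
In the situation of Theorem~\ref{thm:chain},
\[
\Res_{\wt b_1,\dots,\wt b_l}L_b\cong L_{b_1}\boxtimes\dots\boxtimes L_{b_l}.
\]
Let $e$ be an edge of $P_b$, and let $M\in Z_b$ be generic. The endpoints of $e$ are the ranks of unique
submodules $M_1\subset M_2$ of $M$. The module $M_2/M_1$ is generic in a maximal component $Z_c$, and $L_c$ is the
label of $e$.

Hence the map sending $Z_b$ to $P_b$, with each edge labelled in this way, is a crystal isomorphism from the set
of maximal components onto the set of decorated KLR polytopes.
\end{theorem}

\begin{proof}
The bijection of Theorem~\ref{thm:chain} is a composite of $\theta$-factorizations. So the first assertion follows
from Theorem~\ref{thm:KLR}, Lemma~\ref{lem:KLRfact} and the transitivity of restriction.

Choose $\theta$ whose set of maxima on $P_b$ is $e$. Every submodule with rank on $e$ lies between
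$M_1=T^{\min}_\theta M$ and $M_2=T^{\max}_\theta M$. These two submodules therefore give the endpoints of $e$.
Apply Theorem~\ref{thm:chain} and the first assertion to $\cT_\theta\subseteq\overline{\cT}_\theta$, and take
$c=b_2$. The decorated polytope of $Z_b$ is thus that of $L_b$, and $Z_b\mapsto L_b$ is a crystal isomorphism.
\end{proof}

This completes the proof of Theorem~\ref{main3}.

\begin{cor}
\leavevmode
\begin{enumerate}
\item The polytope $P_b$ and the elements of $B$ labelling its edges depend only on $C$ and $b$. They depend
neither on $D$ and $K$, nor on the field and the parameters of the KLR algebra.
\item In every finite type, including $\mathsf G_2$, $P_b$ is the MV polytope of $b$.
\item In every affine type, the generic modules of maximal components realize the affine MV polytopes of
\cite{TW}.
\end{enumerate}
\end{cor}

\begin{proof}
In Theorem~\ref{thm:decorated}, the pair $(D,K)$ and the KLR algebra can be chosen independently. This gives (1).
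Assertions (2) and (3) follow from \cite[Theorems A and B]{TW}.
\end{proof}

\end{document}
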